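\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Independent Set and Dominating Set in Bounded Twin-Width: a Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Independent Set and Dominating Set in Bounded Twin-Width}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation → Fixed parameter tractability}
\keywords{Twin-width, Independent Set, Dominating Set, Graph Powers, Parameterized Algorithms}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb,xspace,paralist}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\kis}{\textsc{$k$-Independent Set}\xspace}
\newcommand{\kcl}{\textsc{$k$-Clique}\xspace}
\newcommand{\kds}{\textsc{$k$-Dominating Set}\xspace}
\newcommand{\rsc}{\textsc{$r$-Scattered Set}\xspace}
\newcommand{\rds}{\textsc{$(k,r)$-Dominating Set}\xspace}
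\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant proved that \kis, \kcl, \kds, and, for fixed~$r$, \rsc and \rds take time $2^{O_d(k)}n$ on $n$-vertex graphs given with a $d$-sequence.
Their proof has one dynamic program for independence and a much more delicate one for domination.
For the distance variants it calls on the theorem that first-order interpretations preserve bounded twin-width.

We give a short proof from first principles.
We read the contraction sequence as a way of building the graph, in which a black edge is inserted only when it turns red or is contracted.
One recurrence then handles both independence and domination, and one formula for distances replaces the theorem on interpretations.
The dependence on $d$ also improves: for \kds it goes from $d^{O(d^2k)}$ to $d^{O(dk)}$.
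\end{abstract}

\section{Introduction}\label{sec:intro}

A contraction sequence shrinks a graph to one vertex by merging two groups of vertices at a time.
Two groups are linked by a black edge if they are fully adjacent, and by a red edge if they are partially adjacent.
In a $d$-sequence no group ever has more than $d$ red neighbors, and the twin-width is the least $d$ for which such a sequence exists.
Formal definitions are in \cref{sec:prelim}.

Given a $d$-sequence, any fixed first-order sentence can be tested in linear time~\cite{tww1}, but the dependence on the sentence is non-elementary.
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant~\cite{tww3} showed that a single exponential suffices for five basic problems.
This is the theorem that we prove again.

\paragraph*{Our results.}

Each of the five problems asks for a set $S$ of $k$ vertices in a graph $G$.
\begin{compactitem}
\item In \kis, $S$ must span no edge, and in \kcl, all possible edges.
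\item In \rsc, distinct vertices of $S$ must be at distance at least $r$.
\item In \rds, every vertex of $G$ must be within distance $r$ of $S$.
\item \kds is the case $r=1$ of the previous problem.
\end{compactitem}
\medskip
As in~\cite{tww3}, the positive integer $r$ is a constant of the problem, on which the hidden factors may depend.

\begin{theorem}[{\cite[Theorem 2]{tww3}}]\label{thm:main}
On $n$-vertex graphs given with a $d$-sequence, \kis, \kcl, and \kds can be solved in time $2^{O_d(k)}n$, and \rsc and \rds in time $2^{O_{d,r}(k)}n$.
\end{theorem}

The algorithms of~\cite{tww3} store partial solutions on small connected sets of the red graph.
Their difficulty comes from the black edges, through which partial solutions interact however far apart they are in the red graph.
For domination, this leads to profiles that carry a ground set padded with balls of radius~2, to a five-condition consistency relation between profiles, and to a separate argument for profiles that become too large.

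We remove this interaction by changing the graph in which partial solutions live.
We only keep the edges that lie inside a group or along a red edge.
This graph starts with no edge, ends as $G$, and grows by a few bicliques at each contraction.
Groups that are not red neighbors now have no edge between them, so a subproblem is exactly the conjunction of its connected components.
It remains to say what happens when one biclique is added and when two groups are merged, and each case takes a few lines (\cref{sec:dp}).

The same viewpoint settles the distance variants.
Adding one biclique changes distances by an explicit formula.
This lets us build any fixed power of $G$ with the same two operations, in linear time (\cref{sec:powers}).
No result on twin-width or on logic is used anywhere.

The explicit running times of~\cite{tww3} are $O(k^2d^{2k}n)$ for \kis and $O((16d^2)^{(d^2+1)k}n)$ for \kds.
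A more careful count of our table entries gives smaller bounds.
Note that $1+e(d-1)<d^2$ for $d\geq 2$.

\begin{theorem}\label{thm:explicit}
For every fixed $d\geq2$, given a $d$-sequence, \kis and \kcl can be solved in time $k^{O(1)}(1+e(d-1))^kn$, and \kds in time $O((16d)^{(d+2)k}n)$.
\end{theorem}

The other results of~\cite{tww3}, on subgraph isomorphism, coloring, shortest paths, and approximation, are not considered here.

\paragraph*{Related work.}

Dynamic programming over small connected sets, updated only around the current contraction, is the idea of~\cite{tww3}, where it is traced back to Guillemot and Marx~\cite{GM14}.
We keep it.
The closest later work is that of Balab\'an, Mock, and Rossmanith~\cite{BMR25}, who solve the more general \textsc{Partial Dominating Set} in time $(dk)^{O(dk)}n$.
Our requests are two of the four components of their extended profiles, namely the number of solution vertices in each group and the set of groups to be dominated.
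Their algorithm works in $G$ itself.
It retains ground sets, consistent decompositions, and the oversized case, and it also obtains distance variants through transductions.

The two operations that we use come from clique-width~\cite{CO00}, and our update rules are close to the usual ones for that parameter; see for instance~\cite{KR03}.
Dreier and Toru\'nczyk~\cite{DT25} turn contraction sequences into such sequences of operations in their work on merge-width.
\Cref{lem:translate} is their conversion restricted to edges, and Drabik et al.~\cite{DDG26} note that edges suffice for bounded twin-width.

Labeling vertices by truncated distances is how Suchan and Todinca~\cite{ST07} bound the clique-width of graph powers.
\Cref{thm:power} is a local form of that idea.
It can also be seen as an elementary instance of the local types of Gajarsk\'y et al.~\cite{GPPT22}.
A related linear-time algorithm, which squares a matrix of bounded twin-width over a finite field, is given in~\cite{tww5}.
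Our contribution is to show that, once the black edges are postponed, these simple ingredients prove all of \cref{thm:main}.

\paragraph*{Organization of the paper.}

\Cref{sec:prelim} turns contraction sequences into join sequences.
\Cref{sec:dp} solves \kis and \kds along a join sequence.
\Cref{sec:powers} deals with powers and completes the proof of \cref{thm:main}.
\Cref{sec:explicit} proves \cref{thm:explicit}, and \cref{sec:future} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
The input graph $G$ has vertex set $V$, and $1\leq k\leq n=|V|$.
A set $S$ \emph{dominates} a vertex if it contains this vertex or one of its neighbors.
We write $\dist_H$ for the distance in a graph $H$, and set $\dist_H(v,C)=\min_{w\in C}\dist_H(v,w)$.
The \emph{power} $H^{\leq r}$ has an edge between any two distinct vertices at distance at most $r$ in $H$.
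Running times are for a RAM with words of $\Theta(\log n)$ bits.

\subsection{Contraction sequences and how they are given}

In a \emph{trigraph}, every pair of vertices is a black edge, a red edge, or a non-edge.
\emph{Contracting} $u$ and $v$ replaces them by a vertex $z$.
For each other vertex $t$, the pair $zt$ is black if $ut$ and $vt$ are both black, a non-edge if they are both non-edges, and red otherwise.
A \emph{$d$-sequence} of $G$ is a list of trigraphs $G_n,\dots,G_1$, each obtained from the previous one by a contraction, in which no vertex has more than $d$ red neighbors.
Here $G_n$ is $G$ with all its edges black.

We identify a vertex of $G_i$ with the subset of $V$ contracted into it, so that $V(G_i)$ is a partition of $V$.
By induction, two parts are fully adjacent in $G$ if they form a black edge, and fully non-adjacent if they form a non-edge.
Exchanging black edges and non-edges gives a $d$-sequence of the complement of $G$.

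As in~\cite{tww3}, an algorithm knows the contracted pairs, can list the red neighbors of a vertex of $G_i$, and can read the status of a pair of $G_i$.
For each contraction of $u,v$ into~$z$, we only need the red neighbors $t$ of $z$ and the previous status of the pairs $uv$, $ut$, $vt$.
These $O(d+1)$ words per contraction are essentially the compact encoding used in~\cite{GPPT22}.

\subsection{Join sequences}

A \emph{stage} is a pair $(H,\PP)$, where $H$ is a graph on $V$ and $\PP$ is a partition of $V$.
Its \emph{quotient} is the graph on $\PP$ in which two distinct parts are adjacent when $H$ has an edge between them.
We use two operations on stages.
\begin{compactitem}
\item A \emph{merge} of distinct parts $A,B$ replaces them by $A\cup B$.
\item A \emph{join} of parts $A,B$, possibly equal, adds to $H$ all missing edges $ab$ with $a\in A$, $b\in B$, and $a\neq b$.
\end{compactitem}
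\medskip
A \emph{join sequence} of $G$ is a list of operations leading from the edgeless graph partitioned into singletons to the stage $(G,\{V\})$.
Its \emph{length} is its number of stages, which is at least $n$.
It has \emph{width at most $\Delta$} if all its quotients have maximum degree at most $\Delta$.

Parts are handled through identifiers, and their elements are never listed.
In the quotient, a join adds at most one edge and a merge identifies two vertices.
Hence the current quotient can be maintained in time $\Delta^{O(1)}$ per operation.

\begin{lemma}\label{lem:translate}
A $d$-sequence of $G$ can be turned, in time $O((d+1)n)$, into a join sequence of $G$ of width at most $d+1$ and length at most $(2d+2)n$.
\end{lemma}
\begin{proof}
Let $F_i$ be the spanning subgraph of $G$ whose edges lie inside a part of $G_i$ or between two parts forming a red edge of $G_i$.
Then $F_n$ is edgeless and $F_1=G$.
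Suppose that $G_i$ is obtained from $G_{i+1}$ by contracting $u,v$ into $z$.
A red edge stays red until it is contracted, so $F_{i+1}\subseteq F_i$.
The new edges of $F_i$ are exactly those represented by the black edges of $G_{i+1}$ of the form $uv$, $ut$, or $vt$, where $t$ is a red neighbor of $z$ in $G_i$.
We join these at most $2d+1$ pairs, then merge $u$ and $v$.
This leads from $(F_{i+1},V(G_{i+1}))$ to $(F_i,V(G_i))$.

Each quotient met on the way is a subgraph of the red graph of $G_i$, or of that graph with $z$ replaced by two adjacent copies $u,v$.
Its maximum degree is thus at most $d+1$.
\end{proof}

\section{One algorithm for \kis and \kds}\label{sec:dp}

We start with a standard count.

\begin{lemma}[folklore]\label{lem:count}
In a graph of maximum degree at most $\Delta$, with $\Delta\geq2$, a vertex $a$ belongs to at most $e\,(e(\Delta-1))^s$ connected sets of size $s$.
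They can be listed within this time bound, up to a factor $(\Delta s)^{O(1)}$.
\end{lemma}
\begin{proof}
Explore such a set by breadth-first search from $a$.
When scanning a vertex, write one bit for each neighbor other than its parent, telling whether this scan discovers that neighbor.
Pad with zeros to $\Delta-1$ bits, or to $\Delta$ bits for $a$.
The resulting word determines the set, has length $(\Delta-1)s+1$, and contains $s-1$ ones.
The number of such words is
\[
\binom{(\Delta-1)s+1}{s-1}\leq \Bigl(1+\frac1s\Bigr)^{s-1}(\Delta-1)^{s-1}\,\frac{s^s}{s!}\leq e\,(e(\Delta-1))^s .
\]
To list the sets, decode all the words.
\end{proof}

\begin{theorem}\label{thm:dp}
Given a join sequence of $G$ of length $m$ and width at most $\Delta$, with $\Delta\geq2$, \kis and \kds can be solved in time $\Delta^{O(\Delta k)}m$.
\end{theorem}
\begin{proof}
A \emph{request} at a stage $(H,\PP)$ is a pair $(x,M)$, where $x\colon\PP\to\{0,1,\dots,k\}$ has total at most $k$, and $M\subseteq\PP$.
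A \emph{solution} of it is a set $S\subseteq V$ such that
\[
|S\cap C|=x(C)\ \text{ for all } C\in\PP,\qquad\text{and}\qquad S\text{ dominates in $H$ every vertex of } \textstyle\bigcup M .
\]
For \kis we only use requests with $M=\emptyset$, and we further require solutions to be independent in $H$.
A request is \emph{feasible} if it has a solution.
Our goal is to decide the \emph{final request}, posed at the last stage.
It has $x(V)=k$, with $M=\{V\}$ for \kds and $M=\emptyset$ for \kis.

A part $C$ is \emph{occupied} if $x(C)>0$.
The \emph{support} of a request consists of the occupied parts and the parts of $M$.
A request is \emph{connected} if its support is non-empty and connected in the quotient.
Its \emph{components} are its restrictions to the connected components of its support.
We make two observations.
\begin{compactenum}[(i)]
\item \emph{The solutions of a request are the unions of one solution of each component.}
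Indeed, a solution lies within the parts of the support, and $H$ has no edge between different components.
\item \emph{The support of a feasible request has at most $s:=(\Delta+1)k$ parts.}
Indeed, at most $k$ parts are occupied, and each part of $M$ is occupied or adjacent to an occupied part.
\end{compactenum}

\medskip
\textbf{Undoing one operation.}
Consider a request $(x,M)$ posed just after an operation on parts $A,B$.
We express its solutions through at most $k+1$ requests posed just before.

Suppose that the operation is a merge.
Replace $A\cup B$ by $A$ and $B$ in $M$, if it occurs there, and split $x(A\cup B)$ as $x(A)+x(B)$ in every possible way.
Since $H$ is unchanged, the solutions of $(x,M)$ are the solutions of the resulting requests.

Suppose that the operation is a join.
\begin{compactitem}
\item For domination, remove $B$ from $M$ if $A$ is occupied, and remove $A$ from $M$ if $B$ is occupied.
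The resulting request has the same solutions before the join as $(x,M)$ has after it.
Indeed, if $A$ is occupied then all of $B$ is dominated after the join, and if not, no new edge links a vertex of $B$ to $S$.
The same holds with $A$ and $B$ exchanged.
\item For independence, $(x,M)$ is infeasible if $A\neq B$ are both occupied, or if $A=B$ and $x(A)\geq2$.
Otherwise no new edge can have both ends in $S$, so the request has the same solutions before and after the join.
\end{compactitem}

\medskip
\textbf{Algorithm.}
We maintain the table $\TT$ of all feasible connected requests of the current stage.
By (i), this table decides any request of that stage: it suffices to look up each component.
Algorithm~\ref{alg:dp} updates $\TT$ at each operation.

\begin{algorithm}
\DontPrintSemicolon
$\TT\leftarrow$ the requests whose support is one singleton $\{v\}$ and which have $x(\{v\})=1$\;
\For{each operation of the sequence, on parts $A,B$}{
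  $Z\leftarrow A\cup B$ if it is a merge, and $Z\leftarrow A$ if it is a join\;
  \For{each connected request of the new stage whose support contains $Z$ and has at most $s$ parts}{
    decide it by undoing the operation and looking up components in $\TT$\;
  }
  delete from $\TT$ the requests whose support has a part included in $Z$\;
  insert in $\TT$ the requests just found feasible\;
}
\Return{whether the final request is in $\TT$}\;
\caption{Dynamic programming along a join sequence.}\label{alg:dp}
\end{algorithm}

\textbf{Correctness.}
The first stage is edgeless and its parts are singletons, so $\TT$ is correctly initialized.
Now consider an operation.
It only modifies parts included in $Z$, and every edge it adds has an end in $Z$.
Thus a request whose support has no part included in $Z$ exists at both stages, with the same connectivity and the same solutions.
All the other connected requests of the new stage have $Z$ in their support.
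Those with more than $s$ parts are infeasible by (ii), and the rest are correctly decided in the inner loop.

\medskip
\textbf{Running time.}
Let $N$ bound the number of connected requests of a stage whose support contains a given part and has at most $s$ parts.
By \cref{lem:count} there are $O((e(\Delta-1))^s)$ supports.
Each allows at most $2^s$ sets $M$ and $\binom{s+k}{k}\leq2^{s+k}$ functions $x$.
So we may take
\begin{equation}\label{eq:N}
N=O\bigl(2^k(4e(\Delta-1))^{(\Delta+1)k}\bigr)=\Delta^{O(\Delta k)},
\end{equation}
and these requests can be listed in time $(\Delta k)^{O(1)}N$.

A request is written down as a sorted list over its support.
Each part keeps, in a balanced search tree, the entries of $\TT$ whose support contains it.
These trees have size at most $N$, so a lookup, an insertion, or a deletion takes time $(\Delta k)^{O(1)}$.
An operation causes at most $N$ insertions, $2N$ deletions, and $(k+1)(s+1)N$ lookups.
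The total time is $(\Delta k)^{O(1)}Nm$.
\end{proof}

\begin{remark}
The proof describes the solutions of each request, and not only their existence.
We may therefore store one solution with each entry, of optimum weight if the vertices are weighted: take unions over components, and the best option at a merge.
With unit-cost arithmetic on weights, weighted \kis thus takes time $2^{O_d(k)}n$, where~\cite{tww3} states $2^{O_d(k\log k)}n$.
\end{remark}

\section{Join sequences for graph powers}\label{sec:powers}

We now run a join sequence of $G$ and build $G^{\leq r}$ alongside it.

\begin{theorem}\label{thm:power}
Let $r\geq0$, and set $b=1+\Delta+\dots+\Delta^r$ and $c=(r+2)^b$.
A join sequence of $G$ of length $m$ and width at most $\Delta$ can be turned, in time $O_{\Delta,r}(m)$, into a join sequence of $G^{\leq r}$ of width at most $2bc$.
\end{theorem}
\begin{proof}
At a stage $(H,\PP)$, the \emph{type} of a vertex $v$ is the map $C\mapsto\dist_H(v,C)$ on $\PP$, where every value above $r$ is replaced by $\infty$.
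A \emph{class} is a maximal set of vertices of the same type.
The type of $v$ vanishes exactly on the part containing $v$, so the classes refine $\PP$.
A path of $H$ projects to a walk in the quotient.
Hence the type of $v$ can only be finite on the at most $b$ parts within distance $r$, in the quotient, of the part of $v$.
In particular each part contains at most $c$ classes.
We store, for each part, the identifiers and the types of its classes.

For each input stage $(H,\PP)$, the output sequence will pass through the graph $H^{\leq r}$ partitioned into classes.
This is the required stage at the start, where $H$ is edgeless and the classes are singletons.
It is also the required stage at the end, where $H=G$ and $V$ is the only class.
Consider an input operation on $A,B$, leading from $(H,\PP)$ to $(H',\PP')$.

\medskip
\textbf{Simulating a merge.}
The graph does not change, and the distance to $A\cup B$ is the minimum of the distances to $A$ and to $B$.
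So the new type of a vertex is determined by its old type.
We compute the new types, and merge the classes whose new types agree.

\medskip
\textbf{Simulating a join.}
Write $\alpha(v)=\dist_H(v,A)$ and $\beta(v)=\dist_H(v,B)$, and let
\[
\delta(u,v)=\min\{\alpha(u)+1+\beta(v),\ \beta(u)+1+\alpha(v),\ \alpha(u)+2+\alpha(v),\ \beta(u)+2+\beta(v)\}.
\]
We claim that, for all $u,v\in V$,
\begin{equation}\label{eq:dist}
\dist_{H'}(u,v)=\min\{\dist_H(u,v),\ \delta(u,v)\}.
\end{equation}
In $H'$, each vertex of $A$ is within distance 1 of each vertex of $B$.
Hence two vertices of $A$, or two vertices of $B$, are within distance 2.
This proves that the left-hand side is at most the right-hand side.
Conversely, take a $u$--$v$ path of $H'$ that uses a new edge.
Cut it just before its first new edge and just after its last one.
The two outer pieces lie in $H$, and the middle piece has both ends in $A\cup B$.
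The middle piece is either a single edge with one end in $A$ and the other in $B$, or has length at least 2.
In both cases the path has length at least $\delta(u,v)$, which proves the claim.

The types of $u$ and $v$ determine whether $\delta(u,v)\leq r$ and, if so, its value.
By~\eqref{eq:dist}, we thus get $(H')^{\leq r}$ from $H^{\leq r}$ by joining all pairs of classes, equal or not, on which $\delta\leq r$.
Next, minimize~\eqref{eq:dist} over the vertices $v$ of a part $C$.
This shows that the new type of $u$ at $C$ can be computed from the old type of $u$ and the list of old types occurring in $C$.
Once more, vertices with equal old types have equal new types.
After the joins, we merge the classes whose new types agree.

\medskip
\textbf{Width.}
Take an output stage produced while simulating this operation.
Its parts are unions of old classes, and each lies within a part of $\PP'$.
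So each part of $\PP'$ contains at most $2c$ of them.
Its graph is a subgraph of $(H')^{\leq r}$, so its edges only link parts of $\PP'$ that are within distance $r$ in the quotient of $(H',\PP')$.
Its quotient therefore has maximum degree at most $2bc$.

\medskip
\textbf{Running time.}
A class is joined, or has its type updated, only if its old type is finite at $A$ or at $B$.
Such classes lie in the at most $2b$ parts within distance $r$ of $A$ or $B$ in the old quotient.
Classes are only merged inside a part of $\PP'$, so the merges are confined to the same region.
Each simulation thus examines at most $2bc$ classes and takes time $O_{\Delta,r}(1)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
\Cref{lem:translate,thm:dp} solve \kis and \kds in time $2^{O_d(k)}n$.
Applied to the complement of $G$, they solve \kcl.
Finally, \rsc in $G$ is \kis in $G^{\leq r-1}$, and \rds in $G$ is \kds in $G^{\leq r}$.
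By \cref{lem:translate,thm:power}, we get join sequences of these powers, of width $O_{d,r}(1)$, in time $O_{d,r}(n)$ and hence of length $O_{d,r}(n)$.
We conclude with \cref{thm:dp}.
\end{proof}

\section{The dependence on the twin-width}\label{sec:explicit}

\begin{proof}[Proof of \cref{thm:explicit}]
We run Algorithm~\ref{alg:dp} on the sequence of \cref{lem:translate}, with $\Delta=d+1$.
For fixed $d$ this takes time $k^{O(1)}Nn$.
For \kds, \eqref{eq:N} gives $N=O(2^k(4ed)^{(d+2)k})$.
As $d+2\geq4$ and $4e\cdot2^{1/4}<16$, we have $k^{O(1)}N=O((16d)^{(d+2)k})$.

For \kis, a request is just a function $x$, and we count these directly.
Consider a stage between $G_{i+1}$ and $G_i$, and add up the values of $x$ on the two parts being contracted, if they are still separate.
A connected request becomes a function on $V(G_i)$ of total at most $k$, whose support is connected in the red graph.
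Each such function comes from at most $k+1$ requests.
A support of size $j$ carries $\binom kj$ positive functions of total at most $k$.
By \cref{lem:count} applied to the red graph of $G_i$, we may take
\[
N=(k+1)\sum_{j=1}^k\binom kj\,e\,(e(d-1))^j\leq e(k+1)\,(1+e(d-1))^k ,
\]
and list the requests in the same way.
Complementing gives the bound for \kcl.
\end{proof}

\section{Future work and open questions}\label{sec:future}

Our running time is $d^{O(k)}n$ for \kis but $d^{O(dk)}n$ for \kds, because a domination request may involve all the neighbors of its occupied parts.
Can \kds also be solved in time $d^{O(k)}n$?

The width given by \cref{thm:power} is doubly exponential in $r$, since we count every conceivable vector of distances to the nearby parts.
It would be interesting to know whether a single exponential is enough.

\begin{thebibliography}{99}

\bibitem{BMR25}
J.~Balab\'an, D.~Mock, and P.~Rossmanith.
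Solving partial dominating set and related problems using twin-width.
In \emph{MFCS 2025}. arXiv:2504.18218.

\bibitem{tww3}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width III: Max Independent Set, Min Dominating Set, and Coloring.
In \emph{ICALP 2021}. arXiv:2007.14161.

\bibitem{tww5}
\'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, and S.~Thomass\'e.
Twin-width V: linear minors, modular counting, and matrix multiplication.
In \emph{STACS 2023}. arXiv:2209.12023.

\bibitem{tww1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
In \emph{FOCS 2020}. arXiv:2004.14789.

\bibitem{CO00}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
\emph{Discrete Applied Mathematics}, 101:77--114, 2000.

\bibitem{DDG26}
K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, and S.~Toru\'nczyk.
Variants of merge-width and applications.
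arXiv:2602.23867, 2026.

\bibitem{DT25}
J.~Dreier and S.~Toru\'nczyk.
Merge-width and first-order model checking.
In \emph{STOC 2025}. arXiv:2502.18065.

\bibitem{GPPT22}
J.~Gajarsk\'y, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk.
Twin-width and types.
In \emph{ICALP 2022}. arXiv:2206.08248.

\bibitem{GM14}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA 2014}.

\bibitem{KR03}
D.~Kobler and U.~Rotics.
Edge dominating set and colorings on graphs with fixed clique-width.
\emph{Discrete Applied Mathematics}, 126:197--221, 2003.

\bibitem{ST07}
K.~Suchan and I.~Todinca.
On powers of graphs of bounded NLC-width (clique-width).
\emph{Discrete Applied Mathematics}, 155:1885--1893, 2007.

\end{thebibliography}

\end{document}
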